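\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{claims}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\col}{\mathrm{col}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Bounded-degree trees in random subgraphs]{Bounded-degree trees in random subgraphs of graphs with large average degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an $n$-vertex graph with average degree at least $(1+\eps)k$, and let $G_p$ be the random subgraph in which the edges of $G$ survive independently with probability $p$. We prove that if $p \ge K/k$, where $K$ depends only on $\eps$ and $\Delta$, then with probability at least $1-e^{-k}/n$ the graph $G_p$ contains all trees with $k$ vertices and maximum degree at most $\Delta$ simultaneously. Nothing is assumed about the order or the maximum degree of $G$. This settles the robust form of the Erd\H{o}s--S\'os problem for bounded-degree trees, and it extends a theorem of Alon, Krivelevich, and Sudakov from complete graphs to arbitrary host graphs.
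\end{abstract}

\maketitle

\section{Introduction}

For a finite graph $G$ and $p \in [0,1]$, let $G_p$ be the spanning subgraph obtained by retaining every edge independently with probability $p$. We call $G$ the \emph{host graph}. When the host graph is $K_n$, one gets the binomial random graph $G(n,p)$.

A large constant average degree already forces $G(n,p)$ to contain nearly spanning structures. Ajtai, Koml\'os, and Szemer\'edi~\cite{AjKoSz} and Fernandez de la Vega~\cite{Fe} showed that $G(n,K/n)$ typically has a path on $(1-\eps)n$ vertices, provided that $K$ is large in terms of $\eps$. Alon, Krivelevich, and Sudakov~\cite{AlKrSu} extended this to trees. Call a graph \emph{$(k,\Delta)$-universal} if it contains every tree with at most $k$ vertices and maximum degree at most $\Delta$. Their theorem says that $G(n,K/n)$ is typically $((1-\eps)n,\Delta)$-universal when $K$ is large in terms of $\eps$ and $\Delta$.

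For paths and cycles, it is by now understood that only the degrees of the host graph matter. Krivelevich, Lee, and Sudakov~\cite{KrLeSu} (see also~\cite{Ri}) proved that if $G$ has minimum degree $k$ and $pk \to \infty$, then $G_p$ typically has a cycle of length $(1-o(1))k$. Krivelevich and Samotij~\cite{KrSa} found cycles of length $\Omega(k)$ already at $p=(1+\eps)/k$, and much longer ones when $G$ excludes a fixed bipartite graph. Christoph, M\"uyesser, and Wigderson~\cite{ChMuWi} showed that average degree $k$ suffices in the first of these results, which makes it a robust version of the Erd\H{o}s--Gallai theorem~\cite{ErGa}. Hou and Yin~\cite{HoYi} did the same for the linear bound of~\cite{KrSa}.

The counterpart of the Erd\H{o}s--Gallai theorem for trees is the Erd\H{o}s--S\'os conjecture: average degree greater than $k-2$ forces every tree on $k$ vertices. Trees of bounded degree were treated in dense host graphs by Rozho\v{n}~\cite{Ro} and by Besomi, Pavez-Sign\'e, and Stein~\cite{BePaSt}, and in general host graphs by Pokrovskiy~\cite{Po}. A proof of the full conjecture was found in 2026 by GPT-6 Astra, see~\cite{RiSc,Wo}. The work~\cite{ChMuWi} leads to the robust form of this problem. If $G$ has average degree $d$ and $p \ge K/d$, must $G_p$ typically contain a given tree of bounded degree on $(1-\eps)d$ vertices? Must it contain all such trees at once? Mirabi~\cite{Mi} obtained a resilient universality theorem for dense host graphs, and open questions about tree universality in $G_p$ are discussed in~\cite[Section~6]{HoYi}. We answer both questions affirmatively for all host graphs.

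\begin{thm}\label{thm:main}
Given $\eps \in (0,1]$ and $\Delta \ge 2$, there is a constant $K$ with the following property. If $k \ge K$ is an integer, $G$ is an $n$-vertex graph with average degree at least $(1+\eps)k$, and $p \ge K/k$, then
\[
\Pr\big(\text{$G_p$ is $(k,\Delta)$-universal}\big) \ge 1-\frac{e^{-k}}{n}.
\]
\end{thm}

The probability tends to $1$ as $n \to \infty$, even when $k$ stays bounded. One cannot take $\eps=0$, since $G(k+1,K/k)$ typically has $\Omega(k)$ isolated vertices. The order of $p$ is optimal too, since all components of $G(2k+1,1/(3k))$ typically have $O(\log k)$ vertices. Taking $G$ complete recovers the theorem of~\cite{AlKrSu}. As far as we know, Theorem~\ref{thm:main} is new even for a single prescribed tree and regular host graphs.

If $G$ excludes a bipartite graph, then the trees may be larger than the average degree by any constant factor.

\begin{cor}\label{cor:free}
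Given a bipartite graph $H$, $\eps \in (0,1]$, and $\Delta \ge 2$, there is a constant $K$ with the following property. If $k \ge K$ is an integer, $G$ is an $H$-free $n$-vertex graph with average degree at least $\eps k$, and $p \ge K/k$, then $G_p$ is $(k,\Delta)$-universal with probability at least $1-e^{-k}/n$.
\end{cor}

Corollary~\ref{cor:free} is a special case of our second theorem, which only asks that small subgraphs of $G$ be somewhat sparser than $G$ itself.

\begin{thm}\label{thm:sparse}
Given $\eps \in (0,1]$ and $\Delta \ge 2$, there is a constant $K$ with the following property. Let $k \ge K$ be an integer and let $d \le 2k$. Suppose that $G$ is an $n$-vertex graph with average degree at least $d$, and that each of its subgraphs on at most $20k/\eps$ vertices has average degree at most $d-\eps k$. If $p \ge K/k$, then $G_p$ is $(k,\Delta)$-universal with probability at least $1-e^{-k}/n$.
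\end{thm}

To deduce the corollary, take $d=\eps k$ and replace $\eps$ by $\eps/2$. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{KoSoTu}, $H$-free graphs on $O(k)$ vertices have average degree $o(k)$.

Parts of our argument parallel the analysis of depth-first search by Krivelevich and Samotij~\cite{KrSa}, which builds on~\cite{KrSu}. It combines two observations. First, a Tur\'an-type bound on the explored set forces many edges of $G$ to leave this set, so the search can outgrow the degrees of $G$. Second, a search spends only a forest of edges of $G_p$ on discovering vertices, and the pairs that it has not queried are still random. A form of the first observation is used in our proof of Theorem~\ref{thm:sparse}. The second has an analogue in our proof that a search for a tree rarely gets trapped.

Trees bring a difficulty that paths do not, because retreating from one vertex may destroy a large embedded subtree. The standard way to avoid retreats is the method of Friedman and Pippenger~\cite{FrPi}. It needs all small sets to expand, and this fails badly in $G_p$ when $G$ is, say, a very unbalanced complete bipartite graph. We therefore colour $V(G)$ with $O(k)$ colours, in the spirit of colour-coding~\cite{AlYuZw}, and use a coupling of McDiarmid~\cite{Mc} to replace $G_p$ by one random graph on the colours. That graph does expand. We use neither the Erd\H{o}s--S\'os theorem nor the structure theorem of~\cite{ChMuWi,Po}.

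Section~\ref{sec:prelim} collects notation and tools. Section~\ref{sec:plans} introduces \emph{plans}, which are deterministic strategies for embedding a tree in $G$, and states Theorem~\ref{thm:transfer}, which says that a plan can be carried out in $G_p$. In Sections~\ref{sec:sparse} and~\ref{sec:main} we construct plans and deduce Theorems~\ref{thm:sparse} and~\ref{thm:main}. Theorem~\ref{thm:transfer} is proved in Section~\ref{sec:transfer}, and Section~\ref{sec:remarks} lists some questions that remain open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

For disjoint vertex sets $X$ and $Y$, we write $e(X)$ for the number of edges inside $X$ and $e(X,Y)$ for the number of edges between $X$ and $Y$. The set of vertices with a neighbour in $X$ is $N(X)$. In a rooted tree, the \emph{depth} of a vertex $y$ is its distance from the root, and $y^-$ is its parent. A vertex does not count as its own ancestor. Logarithms without a base are natural.

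\subsection{Tools}

We need the usual binomial tail bounds, see~\cite[Chapter~2]{JaLuRu}.

\begin{lemma}\label{lemma:tails}
Let $X$ be a binomial random variable with mean $\mu>0$. For all $a>0$ and $\xi \in (0,1]$,
\begin{gather*}
\Pr(X \le \mu-a) \le e^{-a^2/(2\mu)}, \qquad \Pr\big(X \ge (1+\xi)\mu\big) \le e^{-\xi^2\mu/3},\\
\Pr(X \ge a) \le (e\mu/a)^a.
\end{gather*}
\end{lemma}

A pair $(A,B)$ of disjoint vertex sets has \emph{density} $e(A,B)/(|A||B|)$. It is \emph{$\eta$-regular} if the density changes by at most $\eta$ whenever $A$ and $B$ are replaced by subsets of sizes at least $\eta|A|$ and $\eta|B|$.

\begin{lemma}[Szemer\'edi~\cite{Sz}]\label{lemma:reg}
For each $\eta>0$ there is $r_1$ such that every graph on $n \ge r_1$ vertices has a vertex partition into a set of size at most $\eta n$ and $r$ clusters of equal size, where $1/\eta \le r \le r_1$ and all but at most $\eta r^2$ pairs of clusters are $\eta$-regular.
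\end{lemma}

The next lemma is McDiarmid's coupling~\cite{Mc}.

\begin{lemma}\label{lemma:coupling}
Let a finite set $\Omega$ be partitioned into classes, and let $\cF$ be a family of subsets of $\Omega$, each meeting every class at most once. Form $\Omega'$ by keeping each element independently with probability $p$, and form $\Omega''$ by keeping each entire class independently with probability $p$. Then $\Omega'$ is at least as likely as $\Omega''$ to contain a member of $\cF$.
\end{lemma}
\begin{proof}
Pass from the second model to the first one class at a time. Condition on everything outside the class being changed. Unless the event is already decided, it occurs exactly when the random set meets a certain non-empty subset of this class. This has probability $p$ before the change and at least $p$ after it.
\end{proof}

Our last tool is a form of the extension argument of~\cite{FeFrPi,FrPi}; see also~\cite{DrKrNe} for its use with deletions. Fix a bipartite graph with parts $\cA$ and $Q$, and integers $t \ge 1$ and $\sigma \ge 2$. For $A \subseteq \cA$ and $Y \subseteq Q$, call $(A,Y)$ \emph{safe} if
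\begin{equation}\label{eq:safe}
|N(X) \setminus Y| \ge t|X| \quad \text{for all $X \subseteq A$ with $|X| \le \sigma$}.
\end{equation}
Removing elements from $Y$ preserves safety.

\begin{lemma}\label{lemma:safe}
Suppose that $(A,Y)$ is safe and that the inequality in~\eqref{eq:safe} is strict whenever $|X|>\sigma/2$. Then every $a \in A$ has at least $t$ neighbours $c \notin Y$ such that $(A \setminus \{a\}, Y \cup \{c\})$ is safe.
\end{lemma}
\begin{proof}
The function $\phi(X)=|N(X) \setminus Y|-t|X|$ is submodular. Call $X \subseteq A \setminus \{a\}$ tight if $|X| \le \sigma$ and $\phi(X)=0$. Tight sets have size at most $\sigma/2$, so any two of them satisfy $0 \le \phi(X \cup X') \le -\phi(X \cap X') \le 0$. Hence the union $X_0$ of all tight sets is tight. Since $\phi(X_0 \cup \{a\}) \ge 0$, the vertex $a$ has at least $t$ neighbours outside $Y \cup N(X_0)$. Adding one of them to $Y$ lowers $\phi$ by at most one and does not change it on tight sets.
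\end{proof}

\section{Layers and plans}\label{sec:plans}

We embed a tree in a bounded number of stages, one layer at a time. The layers have to be small, but also thick enough for the embedding to move to a new part of $G$ within one layer.

Let $T$ be a rooted tree with $k$ vertices and maximum degree at most $\Delta$. Given $\delta \in (0,1)$, put
\[
b=\lceil 2/\delta \rceil \qquad \text{and} \qquad h=\left\lfloor \frac{\log k}{2b\log\Delta} \right\rfloor-1.
\]
A \emph{$\delta$-layering} of $T$ is a partition of $V(T)$ into possibly empty \emph{layers} $T_1,\ldots,T_b$ with the three properties below. The \emph{level} of a vertex is the number of its ancestors in its own layer.
\begin{enumerate}
\item[(L1)] The root lies in $T_1$. If $y \in T_j$ is another vertex and $y^- \notin T_j$, then $y^- \in T_{j-1}$, the depth of $y$ is even, and $y$ has at least $h$ ancestors in $T_{j-1}$.
\item[(L2)] Each layer has at most $\delta k$ vertices.
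\item[(L3)] At most $k^{2/3}$ vertices have level $0$.
\end{enumerate}
By (L1), level and depth have the same parity. We write $T_{\le j}=T_1 \cup \dots \cup T_j$ and let $T_j=\emptyset$ for $j \notin [b]$. The following is a variant of the familiar fact that trees of bounded degree have sublinear bandwidth.

\begin{lemma}\label{lemma:layers}
If $k$ is large in terms of $\delta$ and $\Delta$, then $T$ has a $\delta$-layering.
\end{lemma}
\begin{proof}
For $X \subseteq V(T)$, let $\partial X$ be the set of vertices outside $X$ whose parent is in $X$. List the vertices in depth-first order, visiting children with smaller subtrees first. Let $P_j$ consist of the first $\min\{k, j\lceil \delta k/2 \rceil\}$ vertices, and let $z$ be the last of them. If an ancestor of $z$ has a child outside $P_j$, then the size of the subtree at least halves in the step from this ancestor towards $z$. Therefore $|\partial P_j| \le \Delta(1+\log_2 k)$.

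Suppose that $T_{\le j-1}$ has been defined and let $X_j=T_{\le j-1} \cup P_j$. To get $T_{\le j}$, add to $X_j$ the top $h$ or $h+1$ generations of the subtree of each vertex in $\partial X_j$, choosing so that the next generation has even depth. The set $T_{\le j}$ is closed under taking ancestors and contains $\partial T_{\le j-1}$. Each vertex of $\partial T_{\le j}$ lies directly below one of the added pieces. This gives (L1).

The number of vertices added to $X_j$ and the size of $\partial T_{\le j}$ are both at most $\Delta^{h+1}(|\partial T_{\le j-1}|+|\partial P_j|)$. By induction, this is at most
\[
j\Delta^{(h+1)j} \cdot \Delta(1+\log_2 k) \le b\Delta\sqrt{k}\,(1+\log_2 k).
\]
Properties (L2) and (L3) follow, and $T_{\le b} \supseteq P_b=V(T)$.
\end{proof}

Fix a layering of $T$ and let $\gamma \in (0,1)$. A \emph{$\gamma$-plan} for $T$ in a graph $G$ has two parts. The first is a choice, for each vertex $v$ of $G$, of a set $N^+(v)$ of at most $k/\gamma$ neighbours of $v$, called its \emph{out-neighbours}. The second is a rule assigning a \emph{list} $L(x) \subseteq V(G)$ to each $x \in V(T)$. The lists on $T_1 \cup T_2$ are given outright. For $j \ge 3$, the rule supplies the lists on $T_j$ once it is given a map $f \colon T_{\le j-2} \to V(G)$ with $f(x) \in L(x)$ for all $x$. Whatever maps are given, the following must hold.
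\begin{enumerate}
\item[(P1)] Some vertex has at least $\gamma k$ out-neighbours in the list of the root.
\item[(P2)] For each non-root $y$, every vertex of $L(y^-)$ has at least $\gamma k$ out-neighbours in $L(y)$.
\item[(P3)] If $x \in T_j$, then $L(x)$ is disjoint from $f(T_{\le j-3})$.
\end{enumerate}
A $\gamma$-plan in a subgraph of $G$ is also a $\gamma'$-plan in $G$ for every $\gamma' \le \gamma$.

If $3\delta<\gamma$, then a plan lets us embed $T$ in $G$ greedily, because only the last three layers can cause collisions. The next theorem, proved in Section~\ref{sec:transfer}, transfers this to $G_p$.

\begin{thm}\label{thm:transfer}
Let $\gamma \in (0,1)$, $\Delta \ge 2$, and $\delta=(\gamma/10)^8$. There is a constant $K$ with the following property. Let $T$ be a rooted tree with $k \ge K$ vertices, maximum degree at most $\Delta$, and a fixed $\delta$-layering. Let $G$ be an $n$-vertex graph that has a $\gamma$-plan for $T$ after the deletion of any set of at most $\gamma kn$ edges. If $p \ge K/k$, then
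\[
\Pr\big(\text{$G_p$ contains no copy of $T$}\big) \le e^{-3k}/n.
\]
\end{thm}

There are at most $4^k$ trees on $k$ vertices up to isomorphism. Moreover, a smaller tree of maximum degree at most $\Delta$ extends to one with exactly $k$ vertices. Hence, if the hypothesis of Theorem~\ref{thm:transfer} holds for every such $T$, then $G_p$ is $(k,\Delta)$-universal with probability at least $1-e^{-k}/n$. It remains to construct plans.

\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

We explore $G$ by a process that uses the three-set partition of the depth-first search of~\cite[Section~4]{KrSa}. There, a vertex is discarded when it has no edge to the unexplored set. Here, a small set is discarded when it has few such edges.

\begin{prop}\label{prop:sparse}
Let $\eps \in (0,1]$, and let $T$ be a $\delta$-layered tree whose order $k$ is large in terms of $\eps$, $\delta$, and $\Delta$. Let $d \le 2k$. Suppose that $G$ has average degree at least $d$ and that its subgraphs on at most $13k/\eps$ vertices have average degree at most $d-\eps k$. Then $G$ has an $(\eps/12)$-plan for $T$.
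\end{prop}
\begin{proof}
Replace $G$ by a smallest induced subgraph with average degree at least $d$, and let $V$ be its vertex set. Then $|V|>13k/\eps$, and every $S \subseteq V$ meets at least $d|S|/2$ edges. Put $\Lambda=4k/\eps$.

We maintain a set $U$ of used vertices, a set $S$ of discarded vertices, and the set $W=V \setminus (S \cup U)$. Initially $S=U=\emptyset$. In round $j$, for $j=0,1,\ldots,b$, we first enlarge $U$ to $f(T_{\le j-2})$. Then, for as long as there is a non-empty $X \subseteq W$ with $|X| \le 2\Lambda$ and $e(X,W \setminus X) \le \eps k|X|/4$, we move the first such set, in some fixed order, to $S$. Both operations preserve the inequality $e(S,W) \le \eps k|S|/4$.

\begin{claims}
Throughout the process, $|S| \le \Lambda$.
\end{claims}

At the first moment when this fails, $|S \cup U| \le 3\Lambda+k \le 13k/\eps$. Hence
\[
\frac{d|S|}{2} \le e(S \cup U)+e(S,W) \le \frac{(d-\eps k)(|S|+k)}{2}+\frac{\eps k|S|}{4}.
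\]
It follows that $\eps k|S|/4 \le dk/2 \le k^2$, that is, $|S| \le \Lambda$. This contradiction proves the claim.

Let $W_j$ be the set $W$ at the end of round $j$. It is determined by $f$ restricted to $T_{\le j-2}$, it is disjoint from $f(T_{\le j-2})$, and $W_j \subseteq W_{j-1}$ for $j \ge 1$. By the claim, $|V \setminus W_j| \le 2\Lambda$. Moreover,
\begin{equation}\label{eq:expand}
e(X,W_j \setminus X) \ge \eps k|X|/4 \quad \text{for all $X \subseteq W_j$ with $|X| \le 2\Lambda$}.
\end{equation}
In particular, $G[W_j]$ has minimum degree at least $\eps k/4$.

Next we show how to get from $W_{j-1}$ into $W_j$ in boundedly many steps. Let $Z_0=W_{j-1} \setminus W_j$. Let $Z_{i+1}$ be the set of vertices of $Z_i$ with fewer than $\eps k/8$ neighbours in $W_{j-1} \setminus Z_i$. A vertex of $Z_1$ has at most $|Z_0|+\eps k/8 \le 3\Lambda$ neighbours in $W_{j-1}$. So for $i \ge 1$, applying~\eqref{eq:expand} in $W_{j-1}$ gives
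\[
\frac{\eps k|Z_i|}{4} \le e(Z_i,W_{j-1} \setminus Z_i) \le \frac{\eps k|Z_i|}{8}+3\Lambda\,|Z_i \setminus Z_{i+1}|.
\]
Thus $|Z_{i+1}| \le (1-\eps^2/96)|Z_i|$. Once $|Z_i| \le \eps k/8$, the minimum degree of $G[W_{j-1}]$ forces $Z_{i+1}=\emptyset$. Consequently $Z_m=\emptyset$ for some $m$ that depends only on $\eps$.

Give a vertex of $T_j$ at level $i$ the list $W_{j-1} \setminus Z_{m-i}$ if $i<m$, and the list $W_j$ if $i \ge m$. These lists are contained in $W_{j-1}$, so (P3) holds.

Every vertex of $W_{j-1} \setminus Z_{i+1}$ has at least $\eps k/8$ neighbours in $W_{j-1} \setminus Z_i$, since it lies either in $W_j$ or in $Z_{i'} \setminus Z_{i'+1}$ for some $i' \le i$. If $y \in T_j$ has level $0$ and is not the root, then $y^-$ has level at least $h-1 \ge m$, so $L(y^-)=W_{j-1}=L(y)$. In all cases, each vertex of $L(y^-)$ has at least $\eps k/8$ neighbours in $L(y)$. Each vertex of $W_0$ also has this many neighbours in $W_0$, the list of the root.

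Finally, let $N^+(v)$ consist of any $\min\{\deg(v),\lfloor 3\Lambda \rfloor\}$ neighbours of $v$, and note that $3\Lambda=12k/\eps$. Every list misses at most $2\Lambda$ vertices of $V$. Hence a vertex that loses some neighbours still has at least $\Lambda-1$ out-neighbours in every list. This proves (P1) and (P2).
\end{proof}

Now let $G$ be as in Theorem~\ref{thm:sparse} and put $\gamma=\eps/16$. Deleting at most $\gamma kn$ edges leaves average degree at least $d-\eps k/4$. Proposition~\ref{prop:sparse}, applied with $d-\eps k/4$ and $3\eps/4$ in place of $d$ and $\eps$, gives a $\gamma$-plan in the remaining graph. Lemma~\ref{lemma:layers}, Theorem~\ref{thm:transfer}, and the union bound at the end of Section~\ref{sec:plans} complete the proof. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Proof outline}

If Proposition~\ref{prop:sparse} does not apply to $G$, then some subgraph on $O(k)$ vertices has nearly the required average degree. (The least order of such a subgraph is essentially the \emph{crux} of~\cite{HaEtAl}.) There we build a plan from the regularity lemma. As in~\cite{BePaSt,Ro}, pieces of the tree are distributed over regular pairs in one component of the reduced graph.

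\subsection{Plans in dense graphs}

\begin{prop}\label{prop:dense}
For all $\eps \in (0,1]$ and $M \ge 1$ there is $\gamma>0$ with the following property. Let $\delta \le \gamma/2$, and let $T$ be a $\delta$-layered tree whose order $k$ is large in terms of $\eps$, $M$, $\delta$, and $\Delta$. Then every graph $G$ with $n \le Mk$ vertices and average degree at least $(1+\eps)k$ has a $\gamma$-plan for $T$.
\end{prop}
\begin{proof}
Let $\beta=\eps/(4M)$ and $\eta=\beta\eps/100$. Apply Lemma~\ref{lemma:reg} to $G$, let $w$ be the size of the clusters, and put $\gamma=\eta/r_1$. As $n>k$, we have $w \ge k/(2r_1)$, and so
\[
\gamma k \le 2\eta w \qquad \text{and} \qquad \delta k \le \eta w.
\]
Since $n \le k/\gamma$, we may let all neighbours be out-neighbours.

Join two clusters if they form an $\eta$-regular pair of density at least $\beta$. All but at most $(5\eta/2+\beta/2)n^2 \le \beta n^2$ edges of $G$ lie in such pairs. The graph on the clusters therefore has average degree at least
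\[
\frac{(1+\eps)k-2\beta n}{w} \ge \frac{k}{w'}, \qquad \text{where } w'=\frac{w}{1+\eps/2}.
\]
Let $R$ be a component of it with average degree at least $k/w'$.

We assign to each layer $T_j$ an ordered edge $(A_j,B_j)$ of $R$. The vertices of $T_j$ of even depth are charged to $A_j$ and the others to $B_j$. The \emph{load} of a cluster is the number of vertices charged to it.

\begin{claims}
This can be done so that all loads are at most $w'+\delta k$ and any two of the clusters $A_j$ are joined by a walk of even length in $R$.
\end{claims}

Suppose first that $R$ is not bipartite, so that the second requirement is automatic. By the Erd\H{o}s--Gallai theorem~\cite{ErGa}, every graph has a path whose length is at least its average degree. Thus $R$ has a matching with at least $k/(2w')$ edges. Assign each layer in turn to a matching edge of least total load, and orient the edge so that the larger part of the layer goes to the less loaded end. The total load of an edge never exceeds $2w'+\delta k$, and the loads of its ends differ by at most $\delta k$. The bound follows.

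Suppose now that $R$ is bipartite, with sides $X$ and $Y$, where $|X| \le |Y|$. Let $k_1 \le k_2$ be the sizes of the two colour classes of $T$. Then
\[
e(R) \ge \frac{k(|X|+|Y|)}{2w'} \ge \frac{k_2|X|+k_1|Y|}{w'}.
\]
Repeatedly delete clusters of $X$ with degree less than $k_2/w'$ and clusters of $Y$ with degree less than $k_1/w'$. A non-empty subgraph remains, and it has at least $k_1/w'$ clusters in $X$. We use only its edges, and always charge the class of size $k_1$ to $X$. At any time, one of its clusters in $X$ has load at most $w'$, and this cluster has a neighbour with load at most $w'$. Assign the next layer to this edge. All $A_j$ lie on one side of $R$, so the claim follows.

Let $m=2r_1$ and $A_0=A_1$. For each $j \in [b]$ there is a walk $C_0,\ldots,C_m$ in $R$ from $A_{j-1}$ to $A_j$. Indeed, a shortest even walk has length at most $m$, and it can be padded along an edge.

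Every vertex of level at least $m$ will get a list inside the cluster to which it is charged. By (L3), at most $k^{2/3}\Delta^m \le \eta w$ vertices have smaller level. Hence, writing $U_j=f(T_{\le j-2})$, every cluster $C$ will satisfy
\[
|C \setminus U_j| \ge w-w'-2\eta w \ge \eps w/4.
\]
Regularity also gives the following. If $CC'$ is an edge of $R$ and $Z \subseteq C'$ has size at least $\eps w/5$, then all but at most $\eta w$ vertices of $C$ have at least $(\beta-\eta)|Z| \ge 10\eta w$ neighbours in $Z$.

Let $A_j^*$ be the set of vertices of $A_j \setminus U_j$ with at least $10\eta w$ neighbours in $B_j \setminus U_j$, and define $B_j^*$ symmetrically. Each vertex of either set has at least $9\eta w$ neighbours in the other. For $i \ge m$, let $L_i=A_j^*$ if $i$ is even and $L_i=B_j^*$ if $i$ is odd. For $i=m-1,\ldots,0$, let $L_i$ be the set of vertices of $C_i \setminus U_j$ with at least $10\eta w$ neighbours in $L_{i+1}$. Inductively, $L_i$ misses at most $\eta w$ vertices of $C_i \setminus U_j$ and so has size at least $\eps w/5$. Give the list $L_i$ to the vertices of $T_j$ at level $i$.

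Property (P3) is clear, and so is (P2) within a layer. If $y \in T_j$ is a non-root vertex of level $0$, then $L(y^-)=B_{j-1}^*$ by (L1). The list $L(y)=L_0$ misses at most $\eta w+|U_j \setminus U_{j-1}| \le 2\eta w$ vertices of $A_{j-1}^*$. So each vertex of $B_{j-1}^*$ has at least $7\eta w \ge \gamma k$ neighbours in $L(y)$. For the same reason, any vertex of $B_1^*$ witnesses (P1).
\end{proof}

\subsection{Combining the two cases}

Let $G$ be as in Theorem~\ref{thm:main}. Let $\gamma$ be the minimum of $\eps/24$ and the constant given by Proposition~\ref{prop:dense} for $\eps/4$ and $M=26/\eps$. Put $\delta=(\gamma/10)^8$. Let $T$ be any tree with $k$ vertices and maximum degree at most $\Delta$, and give it a root and a $\delta$-layering.

Let $G'$ be obtained from $G$ by deleting at most $\gamma kn$ edges. Its average degree is at least $d=(1+3\eps/4)k$. If $G'$ has a subgraph with at most $26k/\eps$ vertices and average degree at least $(1+\eps/4)k$, then Proposition~\ref{prop:dense} applies to this subgraph. Otherwise Proposition~\ref{prop:sparse} applies to $G'$, with $\eps/2$ in place of $\eps$. Either way, $G'$ has a $\gamma$-plan for $T$. Theorem~\ref{thm:transfer} and the union bound over $T$ finish the proof. \qed

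\section{Proof of Theorem~\ref{thm:transfer}}\label{sec:transfer}

\subsection{Proof outline}

If $n$ is exponentially large in $k$, we repeat a greedy search on the unqueried edges until it succeeds. Otherwise we colour $V(G)$ and pass to a random bipartite graph $\Gamma$ with $O(k)$ vertices. Two things can then go wrong in a step of the embedding. The new vertex may repeat a recent colour, which we prevent using Lemma~\ref{lemma:safe}. Or it may lead to a dead end. Searching through a large set of dead ends would produce a forest from which too few edges of $\Gamma$ escape, and we show that no such forest exists.

Throughout, vertices of $T$ are embedded layer by layer, parents before children.

\subsection{Very large host graphs}

Suppose that $n \ge e^{\gamma k/3}$, and let $a=\lfloor \gamma k/(2\Delta) \rfloor$. We make $\lfloor \gamma n/k \rfloor$ attempts, each of which asks about at most $k^2$ edges whether they belong to $G_p$. At most $\gamma kn$ edges are ever queried. So at the start of each attempt, the unqueried edges carry a $\gamma$-plan.

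Map the root into its list. To embed $y$, query $a$ new edges from $f(y^-)$ to vertices of $L(y)$ not yet used in this attempt. Use one that is present, and abandon the attempt if there is none. An edge from $f(y^-)$ to an unused vertex can have been queried in this attempt only for a sibling of $y$. By (P2), (P3), and (L2), at least $\gamma k-3\delta k-(\Delta-1)a \ge a$ edges are therefore available.

For large $K$, each attempt succeeds with probability at least $(1-e^{-pa})^k \ge e^{-\gamma k/9} \ge n^{-1/3}$, whatever happened earlier. All attempts fail with probability at most
\[
\exp\big(-\lfloor \gamma n/k \rfloor n^{-1/3}\big) \le e^{-\sqrt{n}} \le e^{-3k}/n.
\]

From now on we assume that $n<e^{\gamma k/3}$ and fix one $\gamma$-plan in $G$. It suffices to bound the failure probability by $e^{-4k}$.

\subsection{A random graph on the colours}

Let $D$ be large in terms of $\gamma$ and $\Delta$, and let $K$, and hence $k$, be large in terms of $\gamma$, $\Delta$, and $D$. Put
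\[
q=\left\lceil \frac{16k}{\gamma^3} \right\rceil, \quad \xi=\frac{\gamma^4}{600}, \quad p_0=\frac{D}{q}, \quad \sigma=\left\lfloor \frac{\xi q}{2D} \right\rfloor, \quad s=\left\lfloor \frac{\xi^2q}{2} \right\rfloor.
\]

Colour the vertices of $G$ independently and uniformly with colours from $[q]$, and reveal the colours on a set $N^+(v)$ one by one. The number of vertices that repeat an earlier colour is dominated by a binomial variable with mean at most $(k/\gamma)^2/q \le \gamma k/16$. It reaches $\gamma k/2$ with probability at most $(e/8)^{\gamma k/2}<1/n$. We may therefore fix $\chi \colon V(G) \to [q]$ such that
\begin{equation}\label{eq:colours}
|\chi(Z)| \ge \gamma k/2 \ge 16\xi q \quad \text{whenever $Z \subseteq N^+(v)$ and $|Z| \ge \gamma k$}.
\end{equation}

The \emph{type} of a non-root vertex $y$ of $T$ is $\tau(y)=(j,i) \in [b] \times [\Delta]$, where $y \in T_j$ and $y$ is the $i$th child of its parent. For $v \in V(G)$, the \emph{tag} of the pair $(y,v)$ is $(\tau(y),\chi(v))$. Let $\cA=[b] \times [\Delta] \times [q]$ be the set of possible tags. Let $\Gamma$ be the random bipartite graph between $\cA$ and $[q]$ with edge probability $p_0$.

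Call an embedding $f$ of $T$ in $G$ \emph{tidy} if the pairs $(y,f(y^-))$ have distinct tags. Call it \emph{open} if, for every non-root $y$, the tag of $(y,f(y^-))$ is adjacent to $\chi(f(y))$ in $\Gamma$. We use the same terms for maps defined on some $T_{\le j}$.

\begin{lemma}\label{lemma:reduce}
The probability that $G_p$ contains $T$ is at least the probability that $T$ has a tidy open embedding.
\end{lemma}
\begin{proof}
Let $\Omega$ be the set of triples $(\tau,v,u)$, where $\tau \in [b] \times [\Delta]$ and $vu$ is an edge of $G$. Partition it according to the value of $(\tau,\chi(v),\chi(u))$. For a tidy embedding $f$, the set of triples $(\tau(y),f(y^-),f(y))$ meets each class at most once. Apply Lemma~\ref{lemma:coupling} to the family of these sets, with probability $p_0$.

The set $\Omega''$ contains a member of the family exactly when some tidy embedding is open. If $\Omega'$ contains a member, then $T$ lies in the graph of those edges $vu$ that appear in some triple of $\Omega'$. The edges of this graph are independent, and each has probability at most $2b\Delta p_0 \le p$.
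\end{proof}

\begin{lemma}\label{lemma:lossless}
With probability at least $1-2e^{-6q}$, there is a set $E \subseteq \cA$ with $|E| \le s/2$ such that, in $\Gamma$,
\begin{enumerate}[(i)]
\item every tag outside $E$ has degree at most $(1+\xi)D$;
\item every $X \subseteq \cA \setminus E$ with $|X| \le \sigma$ satisfies $|N(X)| \ge (1-\xi)D|X|$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:tails}, the probability that at least $\xi^2q/10$ tags have degree above $(1+\xi)D$ is at most $2^{b\Delta q}e^{-\xi^4Dq/30} \le e^{-6q}$.

Call $X \subseteq \cA$ poor if $|N(X)|<(1-\xi)D|X|$. If $\sigma \le |X| \le 2\sigma$, then $|N(X)|$ is binomial, with mean between $(1-\xi/2)D|X|$ and $D|X|$. So $X$ is poor with probability at most $e^{-\xi^2D|X|/8} \le e^{-\xi^3q/20}$. Since $D$ is large, there are at most $(eb\Delta q/(2\sigma))^{2\sigma} \le e^{\xi^3q/40}$ sets of these sizes. Disjoint sets are poor independently. Hence, with probability at least $1-e^{-6q}$, there are no $\nu=\lceil 240/\xi^3 \rceil$ disjoint poor sets with sizes in $[\sigma,2\sigma]$.

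Suppose that both good events occur. Take a maximal family of disjoint poor sets of size at most $\sigma$. A union of disjoint poor sets is poor, so grouping the members shows that their total size is less than $2\nu\sigma \le \xi^2q/10$. Let $E$ consist of their union and the tags of large degree.
\end{proof}

\subsection{Bounding the number of traps}

Let $j \in [b]$. A \emph{history for stage $j$} is a map $g$ on $T_{\le j-1}$ that respects the lists; for $j=1$ it is the empty map. A history determines all lists on $T_{\le j+1}$.

For a non-root $y \in T_{\le j+1}$ and $v \in L(y^-)$, take from $N^+(v) \cap L(y)$ the first vertex of each colour that occurs there, in a fixed order of $V(G)$. These vertices are the \emph{options} of $(y,v)$. They have distinct colours, and by (P2) and~\eqref{eq:colours} there are between $16\xi q$ and $q$ of them. An option $u$ is \emph{open} if $\chi(u)$ is adjacent in $\Gamma$ to the tag of $(y,v)$. Call $g$ \emph{feasible} if it is tidy and $g(y)$ is an open option of $(y,g(y^-))$ for every non-root $y \in T_{\le j-1}$.

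Fix $j$ and a history $g$. A \emph{position} is a pair $(y,v)$, where $y \in T_j \cup T_{j+1}$ is not the root and $v \in L(y^-)$. It stands for the task of embedding $y$ next to $v$. The \emph{successors} of $(y,v)$ through an option $u$ are the positions $(z,u)$, where $z \in T_j \cup T_{j+1}$ is a child of $y$. A set of positions $(z,u)$ is a \emph{sibling set} if all the vertices $z$ have the same parent and all the vertices $u$ lie in one out-neighbourhood. The successors of a position form a sibling set.

A \emph{search forest} is a rooted forest $F$ of positions with distinct tags, in which the children of each position are successors of it through distinct open options. Let $\col(F)=\{\chi(v) : (y,v) \in F\}$. A position of $F$ is \emph{starved} if it has fewer than $8\xi D$ open options with colours outside $\col(F)$. We call $F$ a \emph{trap} if its roots form a sibling set, $s \le |F| \le 2s$, and at least half of its positions are starved.

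\begin{lemma}\label{lemma:traps}
With probability at least $1-e^{-5q}$, no feasible history for any stage has a trap.
\end{lemma}
\begin{proof}
Fix $j$ and $g$. We first count candidate forests with $N$ positions and $\rho$ roots, ignoring whether options are open. There are at most $kn2^{\Delta q}$ sibling sets. Given the roots, a forest is described by the $2N$ forward and backward moves of a depth-first traversal, together with an option and a child in $T$ for each non-root position. This gives at most $4^N(\Delta q)^{N-\rho}$ candidates.

The edges of a candidate $F$ require $N-\rho$ distinct edges of $\Gamma$, all ending in $\col(F)$. Starvation depends only on pairs ending outside $\col(F)$, so it is independent of these edges. It is also independent for different positions, as their tags differ. Each position has at least $16\xi q-2s \ge 12\xi q$ options with colours outside $\col(F)$. By Lemma~\ref{lemma:tails}, it is starved with probability at most $e^{-2\xi D/3}$. Thus $F$ is a trap with probability at most $p_0^{N-\rho}2^Ne^{-\xi DN/3}$, and $g$ has a trap with probability at most
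\[
kn2^{\Delta q}\sum_{N \ge s}\big(8\Delta De^{-\xi D/3}\big)^N \le kn2^{\Delta q}e^{-\xi Ds/4}.
\]

This event involves only tags with first coordinate $j$ or $j+1$. Feasibility of $g$ involves only tags with smaller first coordinate, so the two are independent. If $|T_{\le j-1}|=N' \ge 1$, then at most $nq^{N'-1}$ histories can be feasible, each with probability $p_0^{N'-1}$. The expected number of feasible histories for stage $j$ is therefore at most $nD^k$. The probability in question is at most
\[
b \cdot nD^k \cdot kn2^{\Delta q}e^{-\xi Ds/4} \le e^{-5q},
\]
because $k \le q$, $n \le e^q$, $s \ge \xi^2q/3$, and $D$ is large.
\end{proof}

\subsection{Finding the tree}

Fix $\Gamma$ and $E$ satisfying the conclusions of Lemmas~\ref{lemma:lossless} and~\ref{lemma:traps}. These fail with probability at most $e^{-4k}$. By Lemma~\ref{lemma:reduce}, it remains to construct a tidy open embedding of $T$.

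Given a feasible history for stage $j$, we classify positions recursively, working from the bottom of $T$ upwards.
\begin{itemize}
\item A position $(y,v)$ is \emph{weak} if its tag is in $E$, or if fewer than $8\xi D$ of its open options lead to no weak successor in the layer of $y$.
\item A position $(y,v)$ with $y \in T_{j+1}$ is \emph{bad} if it is weak.
\item A position $(y,v)$ with $y \in T_j$ is \emph{bad} if its tag is in $E$, or if fewer than $4\xi D$ of its open options lead to no bad successor.
\end{itemize}
Weakness does not look beyond the layer of $y$. For $y \in T_{j+1}$, it therefore means the same in stage $j$ as in stage $j+1$.

\begin{lemma}\label{lemma:few}
A search forest of bad positions whose roots form a sibling set has fewer than $s$ positions. One with a single root has at most $s$ positions.
\end{lemma}
\begin{proof}
For a set $\cR$ of positions, let $\mu(\cR)$ be the largest size of a search forest of bad positions with all roots in $\cR$. The function $\mu$ is subadditive. Also, $\mu(\{P\}) \le 1+\mu(\cR)$ if $\cR$ is the set of successors of $P$. In particular, the first statement implies the second.

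Suppose that $\mu(\cR) \ge s$ for some sibling set $\cR$, and choose one whose common parent in $T$ is as deep as possible. Then $\mu(\{P\}) \le s$ for every $P \in \cR$. By subadditivity, a minimal $\cR' \subseteq \cR$ with $\mu(\cR') \ge s$ has $\mu(\cR') \le 2s$. Let $F$ be a forest attaining $\mu(\cR')$.

Consider an open option of a position of $F$ whose colour is outside $\col(F)$. It leads to no bad successor, since such a successor would have a new tag and could be added to $F$. By the definition of bad positions, every position of $F$ whose tag is not in $E$ is therefore starved. As $|E| \le s/2$, the forest $F$ is a trap, a contradiction.
\end{proof}

The thickness of the layers now ensures that the lists revealed at the start of a stage do not spoil the choices made earlier.

\begin{lemma}\label{lemma:handover}
If $y \in T_j$ has level $0$ and the position $(y,v)$ is bad, then it is weak.
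\end{lemma}
\begin{proof}
Call a position in layer $T_j$ \emph{critical} if it is bad but not weak. Its tag is not in $E$. Comparing the two definitions, at least $4\xi D$ of its open options lead to a bad successor but to no weak successor in $T_j$. If its tree vertex has level at most $h-2$, then all its successors lie in $T_j$ by (L1). In that case each of these options leads to a critical successor.

Suppose that $(y,v)$ is critical and let $F_0=\{(y,v)\}$. For $i \le h-2$, suppose that $F_i$ is a search forest of critical positions with the single root $(y,v)$ and with levels at most $i$. Choose $\min\{|F_i|,\sigma\}$ of its positions and let $X$ be their set of tags. For each chosen position, all but at most $(1+\xi)D-4\xi D$ neighbours of its tag are colours of open options that lead to critical successors. By Lemma~\ref{lemma:lossless}, such options have at least
\[
(1-\xi)D|X|-(1-3\xi)D|X|=2\xi D|X|
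\]
different colours in total. For each of these colours outside $\col(F_i)$, attach one corresponding critical successor. This gives a search forest $F_{i+1}$ with
\[
|F_{i+1}| \ge 2\xi D\min\{|F_i|,\sigma\}.
\]
We may assume that $2\xi D \ge \Delta^{6b}$. The definition of $h$ then gives $(2\xi D)^{h-2} \ge \sigma$ for large $k$. Hence $|F_{h-1}| \ge 2\xi D\sigma>s$, contradicting Lemma~\ref{lemma:few}.
\end{proof}

We now construct $f$, embedding $T_j$ in stage $j$. At any moment of this stage, let $Y$ be the set of colours of the vertices embedded so far from $T_{j-2} \cup T_{j-1} \cup T_j$. Let $A$ be the set of tags outside $E$ that have not yet been used, where embedding $y$ uses the tag of $(y,f(y^-))$. Define safety as in~\eqref{eq:safe}, with $t=\lceil (1-2\xi)D \rceil$.

By (L2), we always have $|Y| \le 3\delta k \le \xi^2q/10$. So if $X \subseteq A$ and $\sigma/2<|X| \le \sigma$, then
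\begin{equation}\label{eq:strict}
|N(X) \setminus Y|-t|X| \ge \frac{\xi D}{2}|X|-|Y| \ge \frac{\xi^2q}{9}-\frac{\xi^2q}{10}>0.
\end{equation}

We keep $f$ tidy and use only open options, so that every history is feasible. We also maintain three properties.
\begin{enumerate}
\item[(a)] The pair $(A,Y)$ is safe.
\item[(b)] The embedded vertices of any three consecutive layers have distinct colours.
\item[(c)] If $y^-$ is embedded and $y$ is not, then $(y,f(y^-))$ is not bad.
\end{enumerate}

\emph{The root.} By (P1) and~\eqref{eq:colours}, the list of the root contains at least $16\xi q>s$ vertices $u$ that have distinct colours and lie in one out-neighbourhood. Suppose that for each of them some position $(z,u)$, with $z$ a child of the root, is bad. These positions form a search forest without edges, contrary to Lemma~\ref{lemma:few}. So we can map the root to one of these vertices so that (c) holds. Property (a) holds by Lemma~\ref{lemma:lossless}, since $|Y|=1$ and $(1-\xi)D \ge t+1$.

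\emph{A step within a stage.} Let $y \in T_j$ be the next vertex, and let $a$ be the tag of $(y,f(y^-))$. By (c), $a \notin E$. An earlier vertex of the same type has a different parent in $T_{j-1} \cup T_j$, so by (b) it used a different tag. Thus $a \in A$.

By~\eqref{eq:strict} and Lemma~\ref{lemma:safe}, all but at most $(1+\xi)D-t \le 3\xi D$ neighbours $c$ of $a$ lie outside $Y$ and make $(A \setminus \{a\},Y \cup \{c\})$ safe. By (c), at least $4\xi D$ open options of $(y,f(y^-))$ lead to no bad successor, and their colours are distinct neighbours of $a$. Hence one of these options has such a colour $c$. Let $f(y)$ be this option. Properties (a)--(c) persist.

\emph{Passing to the next stage.} When stage $j$ ends, the vertices $y$ in (c) are the vertices of level $0$ in $T_{j+1}$, and their positions are not weak. By Lemma~\ref{lemma:handover}, they are not bad in stage $j+1$. The set $Y$ only shrinks, so (a) persists as well.

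After stage $b$, the map $f$ is defined on all of $T$, sends edges to edges, and is tidy and open. It is injective by (b) and (P3). This proves Theorem~\ref{thm:transfer}. \qed

\section{Concluding remarks}\label{sec:remarks}

\subsection{Dependence of $K$ on $\eps$ and $\Delta$}

Because of the regularity lemma, our constant $K$ in Theorem~\ref{thm:main} is of tower type in $1/\eps$. The complete graph shows that $K$ has to grow at least linearly with $\Delta$. We do not know whether $K=C(\eps)\Delta$ suffices for all host graphs, or whether the dependence on $1/\eps$ can be made polynomial.

\subsection{Resilience}

Resilient forms of tree universality are known for $G(n,p)$~\cite{BaCsSa} and for dense host graphs~\cite{Mi}. In the setting of Theorem~\ref{thm:main}, does $G_p$ typically remain universal after an adversary deletes an $\eps/10$ fraction of its edges? Lemma~\ref{lemma:coupling} compares only probabilities of containment, so our proof does not answer this.

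\subsection{Larger trees in $H$-free graphs}

If $G$ has minimum degree $d$ and no cycle of length four, then the cycles found in $G_p$ in~\cite{KrSa} have length $\Omega(d^2)$. Corollary~\ref{cor:free} gives trees on $Cd$ vertices for every fixed $C$, with $K$ depending on $C$. It would be interesting to decide whether a single constant $K$ gives all bounded-degree trees on $cd^2$ vertices, for some $c>0$.

\end{document}
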